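\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of $L_p-L_q$ well-posedness for compressible viscous flow in a moving domain}
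\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local and global well-posedness theorems of Kreml, Ne\v{c}asov\'a and Piasecki for the barotropic Navier--Stokes system in a domain with prescribed motion. The unknowns are the Lagrangian velocity and the logarithm of the density modulo constants. The system then becomes one homogeneous quasilinear equation with known boundary values, and a single contraction argument yields both theorems. The restriction $2/p+3/q<1$ is not needed, and the admissible decay rates are determined exactly.
\end{abstract}

\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a viscous barotropic fluid obey
\begin{gather}
\partial_t\vr+\dv(\vr\vu)=0, \label{CE}\\
\partial_t(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla\pi(\vr)=\mu\Delta\vu+\nu\nabla\dv\vu. \label{ME}
\end{gather}
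Here $\nu=\mu/3+\zeta$, the viscosities $\mu>0$ and $\zeta\geq0$ are constant, and the pressure $\pi\in C^2(0,\infty)$ is nondecreasing. Initially the fluid fills a bounded $C^2$ domain $\Omega\subset\R^3$. This domain is transported by the flow $\Phi$ of a given field $\vV$:
\[
\partial_t\Phi(t,y)=\vV(t,\Phi(t,y)),\qquad \Phi(0,y)=y,\qquad \Omega_t=\Phi(t,\Omega),\qquad \Gamma_t=\partial\Omega_t .
\]
The equations hold in $Q_T=\{(t,x):0<t<T,\ x\in\Omega_t\}$, with
\begin{equation}\label{BC}
\vu=\vV\quad\text{on }\Gamma_t,\qquad (\vr,\vu)|_{t=0}=(\vr_0,\vu_0)\quad\text{in }\Omega.
\end{equation}

For a fixed domain, small global solutions in Hilbert spaces go back to Matsumura and Nishida \cite{MN}. The $L_p$ theory was developed by Solonnikov \cite{So}, Str\"ohmer \cite{St}, and Mucha and Zaj\k{a}czkowski \cite{MZ}, and the $L_p-L_q$ theory by Enomoto and Shibata \cite{ES}. Haak, Maity, Takahashi and Tucsnak \cite{HMTT}, for a gas containing a rigid body, and Danchin and Tolksdorf \cite{DT}, in critical spaces, shorten the linear analysis by starting from the Lam\'e operator. Both papers treat the local and the global problem by separate arguments.

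For a domain with prescribed motion, weak solutions were constructed in \cite{FNS} and local strong solutions of $L_2$ type in \cite{KNP0}; see also the monograph \cite{KMNPW}. Kreml, Ne\v{c}asov\'a and Piasecki \cite{KNP} obtained local and global well-posedness in the $L_p-L_q$ class. Our purpose is to derive their two theorems from one short argument. We describe it after fixing the notation and stating the results.

\subsection{Notation}

Throughout, $2<p<\infty$ and $3<q<\infty$. Thus $W^1_q(\Omega)$ is a Banach algebra, compactly embedded in $C(\overline\Omega)$, and
\[
B:=B^{2-2/p}_{q,p}=(L_q,W^2_q)_{1-1/p,p}\subset W^1_q .
\]
Given $0<T\leq\infty$ and $\gamma\geq0$, we put
\[
[f]_k=\Big(\int_0^T e^{p\gamma t}\|f(t)\|_{W^k_q}^p\,dt\Big)^{1/p},\qquad
\ell=\|e^{-\gamma t}\|_{L_{p'}(0,T)},\qquad \frac1p+\frac1{p'}=1 .
\]
The spatial norm is taken over the set on which $f(t)$ is defined, namely $\Omega$, $\Omega_t$ or $\R^3$. On $\Omega$ and on $\R^3$ we have
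\begin{equation}\label{basic}
\int_0^T\|f(t)\|_{W^k_q}\,dt\leq\ell\,[f]_k,\qquad
\sup_{t<T}\|f(t)\|_B\leq C\big(\|f(0)\|_B+[f]_2+[f_t]_0\big),
\end{equation}
with $C$ independent of $T$. The first inequality is H\"older's. The second reduces to the trace theorem on the half-line \cite[Section III.4.10]{Am}: subtract an extension of $f(0)$, reflect about $t=T$ and continue by zero. The term $\|f(0)\|_B$ may be dropped if $C$ is allowed to depend on $T$.

We always assume that, on every finite time interval considered,
\begin{equation}\label{data}
\begin{gathered}
\vV\in L_p(0,T;W^2_q(\R^3))\cap W^1_p(0,T;L_q(\R^3)),\\
\vr_0\in W^1_q(\Omega),\quad \min_{\overline\Omega}\vr_0>0,\qquad \vu_0\in B,\quad \vu_0=\vV(0)\ \text{on }\Gamma_0 .
\end{gathered}
\end{equation}
For $T<\infty$, a \emph{strong solution} is a pair satisfying \eqref{CE}--\eqref{BC} for which
\[
\|\vr,\vu\|_{\CX(T)}=[\vr]_1+[\vr_t]_0+[\vu]_2+[\vu_t]_0\qquad(\text{with }\gamma=0)
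\]
is finite. For $T=\infty$ we require this on every finite interval. The material derivative is written $\dot f=f_t+\vu\cdot\nabla f$. All constants may depend on $\Omega,p,q,\mu,\zeta$ and $\pi$.

\subsection{Main results}

\begin{Theorem}\label{t1}
Let $T_0,M>0$. There is $C=C(T_0,M)$ such that every $L>0$ admits a time $T\in(0,T_0]$ with the following property. If \eqref{data} holds on $(0,T_0)$, $\vr_0\geq1/M$, $\|\vr_0\|_{W^1_q}\leq M$ and
\[
\|\vr_0\|_{W^1_q}+\|\vu_0\|_B+\|\vV\|_{L_p(0,T_0;W^2_q(\R^3))}+\|\vV_t\|_{L_p(0,T_0;L_q(\R^3))}\leq L,
\]
then \eqref{CE}--\eqref{BC} has exactly one strong solution on $(0,T)$, and $\|\vr,\vu\|_{\CX(T)}\leq CL$.
\end{Theorem}

The parameter $M$ only records how $C$ depends on $\vr_0$. One may always take $M=\max\{L,1/\min\vr_0\}$.

\begin{Theorem}\label{t2}
Let $\vr^*>0$ and $\pi'(\vr^*)>0$, and let $\gamma_*>0$ be the spectral gap of Proposition \ref{p:decay}. For every $\gamma\in(0,\gamma_*)$ there are $\epsilon_0,C>0$ with the following property, in which $T=\infty$. If \eqref{data} holds and
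\begin{equation}\label{small}
\|\vr_0-\vr^*\|_{W^1_q}+\|\vu_0-\vV(0)\|_B+[\vV_t]_0+[\nabla\vV]_1\leq\epsilon\leq\epsilon_0,
\end{equation}
then \eqref{CE}--\eqref{BC} has exactly one global strong solution, and
\begin{gather}
\begin{aligned}
\sup_{t>0}\|\vr-\vr^*\|_{W^1_q(\Omega_t)}&+[\nabla\vr]_0+[\dot\vr]_1+[\vr_t]_0\\
&+[\vu_t]_0+[\nabla\vu]_1+[\vu-\vV]_0\leq C\epsilon,
\end{aligned}\label{glob1}\\
\|\vu\|_{L_p(0,\infty;L_q(\Omega_t))}\leq C\epsilon+\|\vV\|_{L_p(0,\infty;L_q(\Omega_t))}.\label{glob2}
\end{gather}
\end{Theorem}

Condition \eqref{small} persists when $\gamma$ is decreased. Global existence therefore holds for every $\gamma>0$ in the hypothesis, and only the rate in the conclusion is limited by $\gamma_*$.

\begin{Remark}\label{r:statement}
These are Theorems 1.1 and 1.2 of \cite{KNP} (we refer to the arXiv text), without the assumption $2/p+3/q<1$. There $T_0$ is also called $T$, and positivity and compatibility of the data are imposed in Section 3.1. The norm of $\vr_0-\vr^*$ is printed there as $W^1_p$, but \eqref{glob1} forces smallness in $W^1_q$.

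Three further points in the global statement need amending. It is printed for all $\gamma>0$, without the condition $\pi'(\vr^*)>0$, and with $[\vr_t]_1$ in place of $[\dot\vr]_1$. The quantity actually estimated in \cite{KNP} is $\dot\vr$; see Remark 1.1 there. We show in Section \ref{s:sharp} that the statement is false without any one of these amendments.
\end{Remark}

The proof rests on three observations.
\begin{enumerate}
\item Boundary particles move with $\vV$. The boundary value of the Lagrangian velocity $\vv$ is therefore the known function $\partial_t\Phi$.
\item The Lagrangian density is $\vr_0/\det F$, where $F=I+\int_0^t\nabla\vv\,ds$. We use this formula wherever the density is not differentiated, and keep $\theta=\log\vr$ as an unknown wherever it is. Then $\theta$ is needed only modulo constants. The mean density, which varies with $|\Omega_t|$ and need not return to $\vr^*$, never appears.
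\item The resulting equation is homogeneous, and its coefficients depend on the unknown only through $F$. For a solution of size $d$ they vary by $O(\ell d)$. Theorem \ref{t1} is the case of small $\ell$, and Theorem \ref{t2} is the case of small $d$.
\end{enumerate}
One Lipschitz bound thus replaces the expanded nonlinear terms and the two sets of estimates in \cite{KNP} and \cite{HMTT}. We also need neither the decomposition by which \cite{KNP} handles the mean density nor a continuation of local solutions.

Several ingredients are borrowed. The formula for the density is classical; see \cite{Da} for its use in a contraction argument. Freezing coefficients under maximal regularity is the method of Cl\'ement and Li \cite{CL}. In Section \ref{s:lin} we follow \cite{HMTT,DT} in starting from the Lam\'e operator, and we use the standard elimination of the density from the resolvent problem, as in \cite{ES,KNP,DT}. No result on compressible flow is assumed. We quote three general facts: maximal regularity for parabolic Dirichlet problems, Dore's theorem, and the solvability of the stationary Stokes problem.

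Section \ref{s:lag} derives the Lagrangian equation and Section \ref{s:lin} treats its linear part. Section \ref{s:loc} contains the contraction argument and the proof of Theorem \ref{t1}. Theorem \ref{t2} is deduced in Section \ref{s:glob}.

\section{Lagrangian transformation}\label{s:lag}

In this section $T<\infty$. We call a Lipschitz map $X:[0,T]\times\R^3\to\R^3$ a \emph{chart with bound $m$} if $X(0)={\rm id}$, each $X(t)$ is a bi-Lipschitz bijection of $\R^3$ equal to $\Phi(t)$ outside $\Omega$, and
\[
\|(\nabla X(t))^{\pm1}\|_{L_\infty(\R^3)}\leq m,\qquad \|\nabla^2X(t)\|_{L_q(\Omega)}\leq m .
\]
Taking complements gives $X(t,\Omega)=\Omega_t$. Hence $(t,y)\mapsto(t,X(t,y))$ is a bi-Lipschitz map of $(0,T)\times\Omega$ onto $Q_T$.

For an invertible matrix field $F$ put $\nabla_F=F^{-\top}\nabla$, $\dv_F=\nabla_F\cdot{}$ and $\Delta_F=\dv_F\nabla_F$. Let $F=\nabla X$ be the Jacobian matrix of a chart, and let $\tilde f(t,y)=f(t,X(t,y))$ for $y\in\Omega$. The chain rule for bi-Lipschitz maps \cite[Theorem 2.2.2]{Zi} gives
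\begin{equation}\label{chain}
\begin{gathered}
\widetilde{\nabla f}=\nabla_F\tilde f,\qquad \partial_t\tilde f=\widetilde{f_t}+X_t\cdot\widetilde{\nabla f},\\
C^{-1}\|f(t)\|_{W^k_q(\Omega_t)}\leq\|\tilde f(t)\|_{W^k_q(\Omega)}\leq C\|f(t)\|_{W^k_q(\Omega_t)},\qquad k=0,1,2,
\end{gathered}
\end{equation}
where $C=C(m)$. The case $k=2$ follows from the case $k=1$ applied to $\nabla f$, because $F^{\pm1}$ are bounded in the algebra $W^1_q(\Omega)$.

\begin{Lemma}\label{l:flow}
Let $\vw$ be a bounded field on $(0,T)\times\R^3$, equal to $\vV$ outside $Q_T$, with
\[
\int_0^T\big(\|\nabla\vw\|_{L_\infty(\R^3)}+\|\nabla^2\vw\|_{L_q(\Omega_t)}\big)\,dt\leq\Lambda .
\]
Then its flow $X$ is a chart with a bound depending only on $\Lambda$, and $|\nabla X-I|\leq e^\Lambda-1$.
\end{Lemma}

\begin{proof}
The Cauchy--Lipschitz theorem and Gronwall's lemma give a Lipschitz flow of bijections with $|(\nabla X)^{\pm1}|\leq e^\Lambda$ and $|\nabla X-I|\leq e^\Lambda-1$. A trajectory of $\vV$ starting outside $\Omega$ never meets $Q_T$, so it is also a trajectory of $\vw$. Thus $X=\Phi$ outside $\Omega$.

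To bound $\nabla^2X$, mollify $\vw$ in $x$ at scale $1/n$. The corresponding flows $X_n$ obey the same gradient bounds and converge uniformly to $X$. Fix $\Omega'\Subset\Omega$. For large $n$ and all $t$, the $1/n$-neighbourhood of $X_n(t,\Omega')$ lies in $\Omega_t$. Differentiating the equation for $X_n$ twice and changing variables, we obtain
\[
\|\nabla^2X_n(t)\|_{L_q(\Omega')}\leq C(\Lambda)\int_0^t\big(\|\nabla\vw\|_{L_\infty}\|\nabla^2X_n\|_{L_q(\Omega')}+\|\nabla^2\vw\|_{L_q(\Omega_s)}\big)\,ds .
\]
Apply Gronwall's lemma, let $n\to\infty$, and let $\Omega'$ exhaust $\Omega$.
\end{proof}

In particular $\Phi$ is a chart. Let $\vb=\partial_t\Phi=\vV\circ\Phi$, restricted to $\Omega$. By \eqref{basic} and \eqref{chain},
\begin{equation}\label{b}
[\vb]_2+[\vb_t]_0\leq C\big([\vV]_2+[\vV_t]_0+\|\vV\|_{L_\infty}[\nabla\vV]_0\big),
\end{equation}
where $C$ depends only on an upper bound for $\ell[\vV]_2$.

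Let $\hat W$ be $W^1_q(\Omega)$ modulo constants, with norm $\|\nabla\theta\|_{L_q}$, and put
\[
H=\hat W\times L_q(\Omega),\qquad D=\hat W\times W^2_q(\Omega),\qquad D_0=\{(\theta,\vv)\in D:\vv|_{\Gamma_0}=0\}.
\]
The spaces $\CY(T)$ and $\CZ(T)$, which we also use for $T=\infty$, are defined by the norms
\[
\|U\|_{\CY(T)}=\|e^{\gamma t}U\|_{L_p(0,T;D)}+\|e^{\gamma t}U_t\|_{L_p(0,T;H)},\qquad
\|G\|_{\CZ(T)}=\|e^{\gamma t}G\|_{L_p(0,T;H)}.
\]
For $U=(\theta,\vv)$ set $F_\vv(t)=I+\int_0^t\nabla\vv\,ds$ and
\[
\CA(r,F)U=\Big(\dv_F\vv,\ \ -\frac{\det F}{r}\big(\mu\Delta_F\vv+\nu\nabla_F\dv_F\vv\big)+\pi'\Big(\frac r{\det F}\Big)\nabla_F\theta\Big).
\]
The Lagrangian problem is
\begin{equation}\label{L}
U_t+\CA(\vr_0,F_\vv)U=0,\qquad \vv=\vb\ \text{on }\Gamma_0,\qquad U(0)=(\log\vr_0,\vu_0).
\end{equation}

\begin{Lemma}\label{l:equiv}
Consider the relations
\begin{equation}\label{rel}
X(t,y)=y+\int_0^t\vv(s,y)\,ds,\qquad \tilde\vu=\vv,\qquad \tilde\vr=\frac{\vr_0}{\det F_\vv}\qquad(y\in\Omega).
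\end{equation}
\begin{enumerate}
\item[(i)] Every strong solution is given by \eqref{rel} for some chart $X$ and some solution $U\in\CY(T)$ of \eqref{L}.
\item[(ii)] There is $\delta_0>0$, independent of $T$, with the following property. If $U\in\CY(T)$ solves \eqref{L} and $\ell([\vv]_2+[\vV]_2)\leq\delta_0$, then \eqref{rel} defines a chart with bound $2$ and a strong solution.
\end{enumerate}
In both cases $\theta=\log\tilde\vr$ in $\hat W$.
\end{Lemma}

\begin{proof}
We first construct the charts. We use that a function in $W^2_q(\Omega)$ vanishing on $\Gamma_0$ extends by zero to a Lipschitz function on $\R^3$, with Lipschitz constant controlled by its norm.

In case (i), \eqref{chain} for the chart $\Phi$ and \eqref{basic} show that $\vu\circ\Phi$ is bounded. Moreover, $(\vu-\vV)\circ\Phi$ vanishes on $\Gamma_0$. Hence $\vu$, extended by $\vV$, satisfies the hypotheses of Lemma \ref{l:flow}. Let $X$ be its flow and $\vv=\tilde\vu$. Then $[\vv]_2+[\vv_t]_0<\infty$ by \eqref{chain}.

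In case (ii), put $X=\Phi+\int_0^t(\vv-\vb)\,ds$, with $\vv-\vb$ extended by zero. This map is Lipschitz, since $\vv$ and $\vV$ are bounded. Its gradient equals $F_\vv$ in $\Omega$ and $\nabla\Phi$ almost everywhere outside. By \eqref{basic} and Lemma \ref{l:flow},
\[
\|\nabla X(t)-I\|_{L_\infty(\R^3)}+\|\nabla^2X(t)\|_{L_q(\Omega)}\leq C\delta_0\leq\tfrac12
\]
for small $\delta_0$. So $X(t)-{\rm id}$ is a contraction of $\R^3$, $X(t)$ is bijective, and $X$ is a chart with bound $2$.

In both cases $X_t=\tilde\vu=\vv$, and $X=\Phi$ on $\Gamma_0$, so the two boundary conditions agree. Write $F=F_\vv$. By Liouville's formula $\partial_t\log\det F=\dv_F\vv$, and in particular $\log(\vr_0/\det F)\in W^1_p(0,T;W^1_q(\Omega))$. By \eqref{chain}, equation \eqref{CE} reads $\partial_t(\tilde\vr\det F)=0$. Together with its initial condition, it is thus equivalent to $\tilde\vr=\vr_0/\det F$. Likewise, the first component of \eqref{L} is equivalent to $\theta=\log(\vr_0/\det F)$ in $\hat W$. Given these identities, \eqref{ME} in the form
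\[
\dot\vu-\vr^{-1}(\mu\Delta\vu+\nu\nabla\dv\vu)+\pi'(\vr)\nabla\log\vr=0
\]
is the second component of \eqref{L}. Finally, in case (ii) the norm $\|\vr,\vu\|_{\CX(T)}$ is finite by \eqref{chain}.
\end{proof}

\section{Linear theory and auxiliary results}\label{s:lin}

For a positive $r\in C(\overline\Omega)$, let $\CA_r$ be the operator $\CA(r,I)$ in $H$ with domain $D_0$. Thus
\[
\CA_r(\theta,\vv)=\big(\dv\vv,\ \CE_{r,\nu}\vv+\pi'(r)\nabla\theta\big),\qquad
\CE_{r,z}=-r^{-1}(\mu\Delta+z\nabla\dv).
\]
Spaces are complexified whenever complex parameters occur.

\subsection{$L_p-L_q$ maximal regularity}

We begin with the general theorem on parabolic systems \cite[Theorem 8.2]{DHP1}, \cite[Theorem 2.3]{DHP2}, in the Dirichlet case. Write $W^2_{q,0}=\{\vv\in W^2_q(\Omega):\vv|_{\Gamma_0}=0\}$.

\begin{Theorem}[Denk, Hieber, Pr\"uss]\label{t:DHP}
Let $\CE=-\sum a_{jk}(y)\partial_j\partial_k$ with $a_{jk}\in C(\overline\Omega;\mathbb C^{3\times3})$. Assume:
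\begin{enumerate}
\item[(a)] for $y\in\overline\Omega$ and real $\xi\neq0$, the eigenvalues of $\sum a_{jk}(y)\xi_j\xi_k$ have positive real parts;
\item[(b)] for $y\in\Gamma_0$ with inner normal $n$, real $\xi\perp n$ and $\re\lambda\geq0$ with $(\lambda,\xi)\neq0$, the equation $(\lambda+\CE)\big(e^{i\xi\cdot x}\vw(n\cdot x)\big)=0$, with coefficients frozen at $y$, has no nonzero solution with $\vw(0)=\vw(+\infty)=0$.
\end{enumerate}
Then $\omega+\CE:W^2_{q,0}\to L_q$ is an isomorphism for large $\omega$. Moreover, for $T<\infty$ the map $\vv\mapsto(\vv_t+\CE\vv,\vv(0))$ is an isomorphism
\[
W^1_p(0,T;L_q)\cap L_p(0,T;W^2_{q,0})\to L_p(0,T;L_q)\times\{\vv_0\in B:\vv_0|_{\Gamma_0}=0\}.
\]
\end{Theorem}

This applies to $\CE_{r,z}$ whenever $\re z\geq0$. Indeed, the eigenvalues in (a) are $\mu|\xi|^2/r$ and $(\mu+z)|\xi|^2/r$. In (b), $\vw$ solves an ordinary differential system with constant coefficients, so it decays exponentially. Testing with $r\overline\vw$ gives
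\[
\int_0^\infty\Big(\lambda r|\vw|^2+\mu|\vw'|^2+\mu|\xi|^2|\vw|^2+z\,|i\xi\cdot\vw+n\cdot\vw'|^2\Big)\,ds=0 .
\]
The real part yields $\vw'=0$, hence $\vw=0$.

A closed, densely defined operator $\CB$ in a Banach space $E$ has \emph{maximal regularity on $(0,T)$} if $\partial_t+\CB$ is an isomorphism from $\{U\in W^1_p(0,T;E)\cap L_p(0,T;{\rm dom}\,\CB):U(0)=0\}$ onto $L_p(0,T;E)$. We use the following facts from \cite[Section 2]{Do} and \cite[Theorem 4.4.3]{Pa}.

\begin{Theorem}[Dore]\label{t:Dore}
If $\CB$ has maximal regularity on one finite interval, then it has it on every finite interval, and $-\CB$ generates an analytic semigroup. If in addition $\inf\re\sigma(\CB)>0$, then $\CB$ has maximal regularity on $(0,\infty)$.
\end{Theorem}

\begin{Proposition}\label{p:mr}
The operator $\CA_r$ has maximal regularity on every finite interval.
\end{Proposition}

\begin{proof}
The operator is densely defined. It is closed because, by Theorem \ref{t:DHP}, its graph norm is equivalent to the norm of $D$. The problem $U_t+\CA_rU=(g,\vf)$, $U(0)=0$, amounts to $\theta=\int_0^t(g-\dv\vv)\,ds$ and
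\[
\vv_t+\CE_{r,\nu}\vv-\pi'(r)\int_0^t\nabla\dv\vv\,ds=\vf-\pi'(r)\int_0^t\nabla g\,ds,\qquad \vv(0)=0 .
\]
The inverse of $\partial_t+\CE_{r,\nu}$ is bounded uniformly for $T\leq1$, as one sees by extending right-hand sides by zero. The integral term on the left has $L_p(L_q)$ norm at most $CT\|\vv\|_{L_p(W^2_q)}$. A Neumann series gives the claim for small $T$, and Theorem \ref{t:Dore} gives it for all finite $T$.
\end{proof}

\subsection{Exponential decay}

The last result we quote concerns the stationary Stokes problem \cite{Ca}; see also \cite[Theorem 1.2]{FS}.

\begin{Theorem}[Cattabriga]\label{t:Stokes}
For $\vf\in L_q(\Omega)$ and $g\in W^1_q(\Omega)$ with mean zero, the system $-\Delta\vv+\nabla P=\vf$, $\dv\vv=g$ has exactly one solution $(P,\vv)\in D_0$.
\end{Theorem}

\begin{Proposition}\label{p:decay}
Let $\vr^*>0$ be a constant with $a=\pi'(\vr^*)>0$. Then
\[
\gamma_*:=\inf\re\sigma(\CA_{\vr^*})>0,
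\]
and $\CA_{\vr^*}-\gamma$ has maximal regularity on $(0,\infty)$ for every $\gamma<\gamma_*$.
\end{Proposition}

\begin{proof}
We show that $\lambda+\CA_{\vr^*}$ is bijective for $\re\lambda\geq0$. Represent elements of $\hat W$ by functions of mean zero. Since $\dv\vv$ has mean zero for $\vv\in W^2_{q,0}$, we have to solve
\[
\lambda\theta+\dv\vv=g,\qquad \lambda\vv+\CE_{\vr^*,\nu}\vv+a\nabla\theta=\vf .
\]
For $\lambda=0$ this is Theorem \ref{t:Stokes} with $\mu P=a\vr^*\theta-\nu g$. For $\lambda\neq0$, substituting $\theta=(g-\dv\vv)/\lambda$ leaves
\[
(\lambda+\CE_{\vr^*,z})\vv=\vf-a\lambda^{-1}\nabla g,\qquad z=\nu+a\vr^*/\lambda,\qquad \re z>0 .
\]
By Theorem \ref{t:DHP}, the operator $\lambda+\CE_{\vr^*,z}:W^2_{q,0}\to L_q$ is a compact perturbation of an isomorphism. An element of its kernel satisfies
\[
\int_\Omega\big(\lambda\vr^*|\vv|^2+\mu|\nabla\vv|^2+z|\dv\vv|^2\big)\,dy=0,
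\]
and the real part shows that it vanishes. The operator is therefore bijective.

By Proposition \ref{p:mr} and Theorem \ref{t:Dore}, $-\CA_{\vr^*}$ generates an analytic semigroup. The set $\sigma(\CA_{\vr^*})\cap\{\re\lambda\leq1\}$ is thus compact. It lies in $\{\re\lambda>0\}$, so $\gamma_*>0$. Multiplication by $e^{\gamma t}$ shows that $\CA_{\vr^*}-\gamma$ has maximal regularity on finite intervals, and Theorem \ref{t:Dore} completes the proof.
\end{proof}

\section{Local well-posedness}\label{s:loc}

\subsection{The nonlinear estimate}

\begin{Lemma}\label{l:lip}
Let $r\in C(\overline\Omega)$ be positive. The map $(\vr_0,F)\mapsto\CA(\vr_0,F)\in\mathcal L(D,H)$ is Lipschitz on a neighbourhood of $(r,I)$ in $C(\overline\Omega)\times W^1_q(\Omega)^{3\times3}$.
\end{Lemma}

\begin{proof}
Since $W^1_q(\Omega)$ is a Banach algebra, $F^{-1}$ and $\det F$ are Lipschitz functions of $F$ near $I$, with values in $W^1_q(\Omega)$. Hence $F\mapsto\nabla_F$ is Lipschitz into both $\mathcal L(W^2_q,W^1_q)$ and $\mathcal L(\hat W,L_q)$. The multipliers $\det F/\vr_0$ and $\pi'(\vr_0/\det F)$ are Lipschitz with values in $C(\overline\Omega)\subset\mathcal L(L_q)$. The operator $\CA$ is a sum of products of these bounded Lipschitz factors.
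\end{proof}

\subsection{Fixed point argument}

The next proposition serves for both theorems.

\begin{Proposition}\label{p:main}
Let $r\in C(\overline\Omega)$ be positive, $\gamma\geq0$ and $T_*\leq\infty$. Suppose that $\CA_r-\gamma$ has maximal regularity on $(0,T_*)$. Then there are $\delta,C>0$, depending only on $r,\gamma,T_*$, with the following property. Let $T\leq T_*$ and $d>0$, assume \eqref{data}, and suppose that
\begin{gather}
\|\nabla\vr_0\|_{L_q}+\|\vu_0\|_B+\|\vV(0)\|_B+[\vV]_2+[\vV_t]_0+\|\vV\|_{L_\infty}[\nabla\vV]_0\leq d,\label{d}\\
\|\vr_0-r\|_{L_\infty}+\ell d\leq\delta.\label{delta}
\end{gather}
Then there is exactly one strong solution on $(0,T)$. For every constant $c$ it satisfies
\begin{gather}
[\vu]_2+[\dot\vu]_0+[\nabla\vr]_0+\|\vu\|_{L_\infty(Q_T)}+\sup_{t<T}\|\vu\|_{W^1_q(\Omega_t)}\leq Cd,\label{e1}\\
[\dot\vr]_1\leq Cd\|\vr_0\|_{W^1_q},\qquad
\sup_{t<T}\|\vr-c\|_{W^1_q(\Omega_t)}\leq C\big(\|\vr_0-c\|_{W^1_q}+\ell d\|\vr_0\|_{W^1_q}\big).\label{e2}
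\end{gather}
\end{Proposition}

\begin{proof}
\emph{The linear problem.} For $G\in\CZ(T)$, let $SG$ solve $U_t+\CA_rU=G$ with zero initial and boundary values. Multiplying by $e^{\gamma t}$ and extending $G$ by zero, we see that $S:\CZ(T)\to\CY(T)$ is bounded uniformly in $T\leq T_*$.

Let $\vw$ solve the Dirichlet heat equation on $(0,1)$ with initial value $\vu_0-\vV(0)$, as provided by Theorem \ref{t:DHP}. Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$, and put
\[
U^1=\chi(t)\,(\log\vr_0,\vw)+(0,\vb),\qquad U^0=U^1-S\big(\partial_t+\CA(r,I)\big)U^1 .
\]
Then $U^0_t+\CA(r,I)U^0=0$, and $U^0$ has the initial and boundary values required in \eqref{L}. For small $\delta$ we have $\vr_0\geq\frac12\min r$ and $\ell[\vV]_2\leq1$. So \eqref{b} and \eqref{d} give $\|U^0\|_{\CY(T)}\leq R:=C_0d$, with $C_0$ independent of $T$ and $\delta$. Problem \eqref{L} now reads
\begin{equation}\label{fp}
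U=U^0+SN(U),\qquad N(U)=\big(\CA(r,I)-\CA(\vr_0,F_\vv)\big)U .
\end{equation}

\emph{Existence.} Let $U,U'$ belong to the closed ball of radius $3R$ about $0$ in $\CY(T)$. By \eqref{basic},
\begin{equation}\label{F}
\sup_{t<T}\|F_\vv-I\|_{W^1_q}\leq C\ell d,\qquad
\sup_{t<T}\|F_\vv-F_{\vv'}\|_{W^1_q}\leq C\ell\|U-U'\|_{\CY(T)} .
\end{equation}
For small $\delta$, Lemma \ref{l:lip} applies to both terms of
\[
N(U)-N(U')=\big(\CA(r,I)-\CA(\vr_0,F_\vv)\big)(U-U')+\big(\CA(\vr_0,F_{\vv'})-\CA(\vr_0,F_\vv)\big)U'
\]
and yields
\begin{equation}\label{contr}
\|SN(U)-SN(U')\|_{\CY(T)}\leq C\big(\|\vr_0-r\|_{L_\infty}+\ell d\big)\|U-U'\|_{\CY(T)} .
\end{equation}
Choose $\delta$ so that $C\delta\leq\frac12$. Since $N(0)=0$, the right-hand side of \eqref{fp} is a contraction of the ball into itself. Its fixed point obeys $\|U\|_{\CY(T)}\leq R+\frac12\|U\|_{\CY(T)}$, that is, $\|U\|_{\CY(T)}\leq2R$. In particular $\ell([\vv]_2+[\vV]_2)\leq\delta_0$ if $\delta$ is small. Lemma \ref{l:equiv}(ii), applied on finite intervals, turns $U$ into a strong solution.

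\emph{Estimates.} The chart has bound $2$, so \eqref{chain} holds uniformly in time. Then \eqref{e1} follows from $\|U\|_{\CY(T)}\leq2R$, from $\nabla\tilde\vr=\tilde\vr\,\nabla\theta$ with $\tilde\vr$ bounded, and from \eqref{basic} applied to $\vv$. For \eqref{e2}, use \eqref{F} and the algebra property in the identities
\[
\partial_t\tilde\vr=-\tilde\vr\,\dv_{F_\vv}\vv,\qquad \tilde\vr-c=\vr_0-c+\vr_0\big((\det F_\vv)^{-1}-1\big).
\]

\emph{Uniqueness.} By Lemma \ref{l:equiv}(i), any strong solution arises through \eqref{rel} from a solution $U'$ of \eqref{L}. The function $h(\tau)=\|U'\|_{\CY(\tau)}$ is continuous for finite $\tau\leq T$ and tends to $0$ as $\tau\to0$. Estimate \eqref{contr} holds on $(0,\tau)$ with the same constants. So $h(\tau)\leq3R$ implies $U'=U$ on $(0,\tau)$, and hence $h(\tau)\leq2R$. By continuity $h$ never reaches $3R$, and $U'=U$ on $(0,T)$.
\end{proof}

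\subsection{Proof of Theorem \ref{t1}}

Take $\gamma=0$ and $T_*=1$, so that $\ell=T^{1/p'}$. By Proposition \ref{p:mr}, Proposition \ref{p:main} applies to every positive $r$, with some $\delta(r)$. The densities with $\vr_0\geq1/M$ and $\|\vr_0\|_{W^1_q}\leq M$ form a compact subset of $C(\overline\Omega)$. Cover it by finitely many balls $\|\vr_0-r_j\|_{L_\infty}<\delta(r_j)/2$.

Let $T\leq\min\{1,T_0,L^{-p}\}$. The trace inequality on $(0,T_0)$ gives $\sup_t\|\vV(t)\|_B\leq CL$, whence
\[
\|\vV\|_{L_\infty}[\nabla\vV]_0\leq CT^{1/p}L^2\leq CL .
\]
Thus \eqref{d} holds with $d=CL$. Decrease $T$ until $T^{1/p'}d\leq\min_j\delta(r_j)/2$. Then \eqref{delta} holds for one of the $r_j$, and there is exactly one strong solution. By \eqref{e1} and \eqref{e2} with $c=0$,
\[
[\vu]_2+[\dot\vu]_0+[\vr]_1+[\dot\vr]_0\leq CL,\qquad
[\vu\cdot\nabla\vu]_0+[\vu\cdot\nabla\vr]_0\leq CT^{1/p}L^2\leq CL,
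\]
where $C=C(T_0,M)$. Hence $\|\vr,\vu\|_{\CX(T)}\leq CL$. \qed

\section{Global well-posedness}\label{s:glob}

\subsection{Proof of Theorem \ref{t2}}

Take $r=\vr^*$ and $T=T_*=\infty$, so that $\ell=(\gamma p')^{-1/p'}$. Proposition \ref{p:main} applies by Proposition \ref{p:decay}.

We first note that \eqref{small} controls $\vV$ itself. Put $\vW(t)=-\int_t^\infty\vV_t(s)\,ds$. Young's inequality for convolutions gives $[\vW]_0\leq\gamma^{-1}[\vV_t]_0$. The field $\vV-\vW$ does not depend on $t$, and its gradient belongs to $L_p(0,\infty;W^{-1}_q(\R^3))$. It is therefore a constant vector $\vc$. Since $\vV(t)\in L_q(\R^3)$, we have $\vc=0$. Consequently
\[
[\vV]_2+[\vV_t]_0+\sup_{t\geq0}\|\vV(t)\|_B\leq C\epsilon .
\]
Thus \eqref{d} holds with $d=C\epsilon$, and \eqref{delta} holds if $\epsilon_0$ is small. We obtain exactly one global strong solution. By \eqref{e1}, $[\vu\cdot\nabla\vu]_0+[\vu\cdot\nabla\vr]_0\leq C\epsilon^2$. Now \eqref{glob1} follows from \eqref{e1} and \eqref{e2} with $c=\vr^*$, and \eqref{glob2} follows by the triangle inequality. \qed

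\begin{Remark}
One may drop the requirement $\vV(t)\in L_q(\R^3)$ from \eqref{data}. The argument above then gives $\vV=\vc+\vW$. The Galilean transformation $x\mapsto x-t\vc$, $\vu\mapsto\vu-\vc$ replaces $\vV$ by $\vW(t,x+t\vc)$ and changes time derivatives only by $\vc\cdot\nabla$. So Theorem \ref{t2} remains true, with $\epsilon_0$ and $C$ depending also on $|\vc|$.
\end{Remark}

\subsection{Sharpness of the statement}\label{s:sharp}

Both theorems are now proved. It remains to justify the amendments described in Remark \ref{r:statement}.

\begin{Proposition}
\begin{enumerate}
\item[(i)] Let $\vr^*,\gamma>0$, and suppose that the conclusion of Theorem \ref{t2} holds for $\vV=0$. Then $\pi'(\vr^*)>0$ and $\gamma<\gamma_*\leq\vr^*\pi'(\vr^*)/(\mu+\nu)$.
\item[(ii)] There are arbitrarily small data in Theorem \ref{t2} for which $[\vr_t]_1=\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
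(i) Write $\CA=\CA_{\vr^*}$. Fix a real $Z=(\theta_0,\vv_0)\in D_0$ and take the data $(\vr^*e^{s\theta_0},s\vv_0)$. On any finite interval $(0,T)$, Proposition \ref{p:main} applies for small $s>0$, with $d=O(s)$ and $U^0=se^{-t\CA}Z$. By \eqref{fp} and \eqref{contr}, the solutions $U_s$ satisfy $U_s/s\to e^{-t\CA}Z$ in $\CY(T)$ as $s\to0$. By \eqref{glob1} and \eqref{chain}, $\|e^{\gamma t}U_s\|_{L_p(0,T;D)}\leq Cs$ with $C$ independent of $T$. Hence $e^{-t(\CA-\gamma)}Z\in L_p(0,\infty;D)$.

Applying $\omega+\CA$ with $\omega$ large, we see that every orbit of $e^{-t(\CA-\gamma)}$ in $H$ belongs to $L_p(0,\infty;H)$. By the Datko--Pazy theorem \cite[Theorem 4.4.1]{Pa}, such a semigroup decays exponentially. Thus $\gamma<\inf\re\sigma(\CA)$.

Finally, let $\lambda=\vr^*\pi'(\vr^*)/(\mu+\nu)$. For $\psi\in C_c^\infty(\Omega)$,
\[
(\CA-\lambda)(\Delta\psi,\lambda\nabla\psi)=(0,-\lambda^2\nabla\psi).
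\]
Since $\|\nabla\psi\|_{L_q}$ does not control $\|\nabla\Delta\psi\|_{L_q}$, we have $\lambda\in\sigma(\CA)$. This proves (i).

(ii) Choose a small $\vr_0-\vr^*\in W^1_q\setminus B^{2-1/p}_{q,p}$, and let $(\bar\vr,\bar\vu)$ be the solution with $\vV=0$ and $\vu_0=0$. Fix $\psi\in C_c^\infty(\R^4)$ equal to $1$ near $[0,1]\times\overline\Omega$. For a small vector $\vc$, consider the data $\vr_0$, $\vu_0=\vc$ and $\vV=\psi\vc$. By uniqueness and Galilean invariance, $\vr(t,x)=\bar\vr(t,x-t\vc)$ for $t<1$. Suppose that $[\vr_t]_1$ were finite for $\vc=0$ and for three linearly independent vectors $\vc$. Then $\bar\vr\in W^1_p(0,1;W^1_q)\cap L_p(0,1;W^2_q)$. The trace theorem would give $\vr_0\in B^{2-1/p}_{q,p}$, a contradiction.
\end{proof}

\end{document}
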